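\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm0}{Theorem}[section]
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{lem0}[thm0]{Lemma}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
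\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pfd}{\mathrm{perfd}}
\newcommand{\zlt}{Z_{\mathrm{LT}}}
\newcommand{\zok}{Z_{\cO_K}}
\newcommand{\rhobar}{\overline\rho}

\title{Divisors on the Fargues--Fontaine curve and perfectoidization without a perfectoid base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $E$ be a finite extension of $\Qp$. The spaces $\Div^d$ of effective divisors of degree $d$ on the Fargues--Fontaine curve of $E$ are basic to the geometric approach to the local Langlands correspondence (\cite{Fa}, \cite{FS}), and they have recently entered the mod $p$ Langlands programme as well (\cite{BHHMS}, \cite{BHHKMSS}). As for an ordinary curve, one studies them through the sum map
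$$\Sigma^d:(\Div^1)^d\longrightarrow \Div^d .$$
For an ordinary curve this map is finite and flat. Here, Fargues proved that it is quasi-pro-\'etale, so that it is representable after pullback to a strictly totally disconnected perfectoid space. This is enough for $\ell$-adic sheaves. For coherent sheaves one also needs to know what happens over an arbitrary perfectoid space, and first of all whether the fibres of $\Sigma^d$ are separated by analytic functions where points of the divisor collide. As far as we know this question has remained open for all $d\geq 2$. Our first theorem answers it (cf.\ Theorem \ref{main}).

\begin{thm0}\label{i1}
The map $\Sigma^d$ is representable in perfectoid spaces. More precisely, if $S$ is a perfectoid space and $D:S\to\Div^d$ is a morphism, then $S$ has a basis of affinoid perfectoid open subspaces $\Spa(R,R^+)$ whose inverse image in $S\times_{\Div^d}(\Div^1)^d$ is an affinoid perfectoid space $\Spa(Q,Q^+)$ with $Q^{\fS_d}=R$.
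\end{thm0}

If $E$ were of characteristic $p$, this would follow from Weierstrass preparation: $D$ would locally be given by a monic polynomial with coefficients in $R$. For $p$-adic $E$ it is given by a Witt vector, its ring of functions is not an $R$-algebra, and there is no visible discriminant or resultant. Theorem \ref{i1} nevertheless provides equations for the corresponding loci (cf.\ Corollary \ref{elim}).

\begin{cor0}\label{i2}
Let $S$ be a perfectoid space over the residue field of $E$ and $X_S$ the associated relative Fargues--Fontaine curve. The following subsets of $S$ are Zariski closed, locally on $S$:
\begin{enumerate}
\item[\textup{(i)}] the set where a given divisor $D\in\Div^d(S)$ has a multiple point;
\item[\textup{(ii)}] the set over which $t$ has a zero, where $t$ is a section of a vector bundle on $X_S$ which does not vanish identically on any geometric fibre.
\end{enumerate}
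\end{cor0}

These sets can be very far from those of rigid geometry. Take for instance $E=\Qp$ and $t=(\log[1+x],\log[1+y])$, where $x,y$ are topologically nilpotent functions on $S$ and $x$ is invertible. The set in (ii) is then the union, over all $a\in\Qp$, of the sets $\{1+y=(1+x)^a\}$.

Our second application concerns the sheaves introduced by Breuil, Herzig, Hu, Kozio\l, Morra, Schraen and Shin in \cite{BHHKMSS}. Let $K$ be unramified of degree $f\geq 2$ over $\Qp$. These authors consider a product map $m:\zlt\to\zok$ between two perfectoid spaces, invariant under a group $G=\Delta\rtimes\fS_f$, and an equivariant vector bundle $\cF_{\rhobar}$ on $\zlt$ attached to a mod $p$ representation $\rhobar$ of $\mathrm{Gal}(\overline K/K)$ (see \S\ref{lt}). They point out that the $G$-invariant direct images of $\cF_{\rhobar}$ and its subquotients are hard to study because $m$ is not a $G$-torsor, and they suspect that these need not be locally free (\cite[\S1]{BHHKMSS}). We obtain (cf.\ Corollary \ref{quot} and Theorem \ref{notfree}, which applies to any equivariant bundle):

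\begin{cor0}\label{i3}
The quotient $\zlt/\Delta$ is a perfectoid space. If $\dim\rhobar\geq 2$, the sheaf $(m_*\cF_{\rhobar})^G$ is not of finite type over $\cO_{\zok}$, and in particular is not a vector bundle.
\end{cor0}

Our results are local on $\zok$. We make no claim about global sections of these sheaves, nor about the locality question of \cite{BHHKMSS}.

We deduce Theorem \ref{i1} from a statement in commutative algebra. A \emph{perfectoidization} of a ring $A$ is an initial object among perfectoid $A$-algebras. Bhatt and Scholze proved that it exists when $A$ is integral over a perfectoid ring (\cite[Thm.\ 10.11]{BS}). Some hypothesis is necessary, as $\Z_p$ has no perfectoidization. The ring of functions on a divisor of degree $d\geq2$ need not receive any map from a perfectoid ring (Example \ref{example}), so that their theorem does not apply to it. The following criterion does (cf.\ Theorem \ref{crit}).

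\begin{thm0}\label{i4}
Let $R$ be a perfect $\Fp$-algebra and $A$ a finite $W(R)$-algebra. Then $A$ has a perfectoidization if and only if there is no homomorphism from $A$ to a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field.
\end{thm0}

This covers every $p$-adically complete ring $A$ such that Frobenius is surjective on $A/p$.

The proof of Theorem \ref{i4} has three steps. We first show by a dimension count that the \emph{multiplication map of the ring scheme of Witt vectors is flat}. It follows that a Witt vector whose coordinates generate the unit ideal becomes, after a faithfully flat extension of $R$, a product of elements each of which cuts out a perfectoid ring. We then glue the perfectoidizations attached to the factors. Finally we descend the result to $R$. Flatness is essential in the last step: a divisor always splits over a v-cover, but this does not by itself allow one to descend rings.

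The use of a flat cover to make an equation solvable goes back to Andr\'e's flatness lemma (\cite{An}, see also \cite[Thm.\ 7.14]{BS}), which is likewise at the root of the theorems of Bhatt and Scholze that we use. The covers in that lemma lie over a fixed perfectoid ring, whereas ours lie over a perfect ring and produce the untilts. The dimension count is the Witt vector analogue of a known one for the jet schemes of a normal crossings divisor (see e.g.\ \cite{GS}).

We end with some conventions. A \emph{perfect ring} is a perfect $\Fp$-algebra. The coordinates of a Witt vector $x$ are denoted by $x_0,x_1,\dots$, so that $x=\sum_i[x_i^{1/p^i}]p^i$ over a perfect ring. For an ideal $\fc\subseteq R$ we write $W(\fc):=\Ker(W(R)\to W(R/\fc))$. Completions, including $\widehat\otimes$, are classical and $p$-adic unless we say otherwise. A subset of $\Spa(R,R^+)$ is \emph{Zariski closed} if it is the set of common zeros of an ideal of $R$. The symmetric group on $d$ letters is $\fS_d$.

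\section{Perfectoidization of finite $W(R)$-algebras}

We determine which finite algebras over the Witt vectors of a perfect ring have a perfectoidization.

\subsection{Some preliminaries}\label{prel}

We collect the facts on perfectoid rings that we need.

Perfectoid rings are those of \cite[Def.\ 3.5]{BMS}. They include the perfect rings and the zero ring. If $T$ is $p$-adically complete, we set $T^\flat:=\varprojlim_{x\mapsto x^p}T/p$ and let $\theta:W(T^\flat)\to T$ be Fontaine's map. For $R$ perfect, every homomorphism $W(R)\to T$ is induced via $\theta$ by a unique homomorphism $R\to T^\flat$.

\begin{definit}
A \emph{perfectoidization} of a ring $A$ is a perfectoid $A$-algebra $A_\pfd$ which has exactly one $A$-algebra homomorphism to each perfectoid $A$-algebra.
\end{definit}

We use the following known results.
\begin{enumerate}
\item[(P1)] The perfectoid rings are exactly the rings $T=W(P)/\xi$, where $P$ is perfect and $\xi_0$-adically complete and $\xi_1\in P^\times$. Then $P=T^\flat$, the element $\xi$ is not a zero divisor, any $\eta\in(\xi)$ with $\eta_1\in P^\times$ generates $(\xi)$, and $T$ is reduced and $p$-adically complete. The homomorphisms $W(P)/\xi\to W(P')/\xi'$ correspond to the homomorphisms $P\to P'$ that carry $\xi$ into $(\xi')$. See \cite[\S3.2]{BMS}, \cite[Thm.\ 3.10]{BS} and \cite[\S2.1]{CS}.
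\item[(P2)] A perfectoid ring embeds into a product of perfectoid valuation rings (\cite[Rk.\ 8.9, Prop.\ 8.10]{BS}).
\item[(P3)] An integral algebra $A$ over a perfectoid ring $T$ has a perfectoidization. If $T\to A$ is surjective, so is $T\to A_\pfd$ (\cite[Thms.\ 7.4, 10.11]{BS}).
\end{enumerate}

Let $R\to R'$ be a flat (resp.\ faithfully flat) homomorphism of perfect rings. Then so is $W_n(R)\to W_n(R')$, since both rings are flat over $\Z/p^n$ and flatness can be tested modulo $p$. For any $R$-algebra $C$ we have
\begin{equation}\label{witt}
W_n(C)\otimes_{W_n(R)}W_n(R')\xrightarrow{\ \sim\ }W_n(C\otimes_RR').
\end{equation}
Indeed, the graded pieces of the Verschiebung filtration of $W_n(C)$ are Frobenius twists of the $R$-module $C$, and these twists commute with $\otimes_RR'$ because Frobenius is bijective on $R$ and $R'$.

\begin{lem}\label{basic}
\textup{(i)} Let $P$ be perfect and let $\eta\in W(P)$ satisfy $(\eta_0,\eta_1)=P$. Then the completion of $W(P)/\eta$ is the perfectoid ring $W(\widehat P)/\eta$, where $\widehat P$ is the $\eta_0$-adic completion of $P$.\\
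\textup{(ii)} Let $R\to R'$ be a flat homomorphism of perfect rings and $T$ a perfectoid $W(R)$-algebra. Then $T\widehat\otimes_{W(R)}W(R')$ is perfectoid. If $T$ is a perfectoidization of a $W(R)$-algebra $A$, then $T\widehat\otimes_{W(R)}W(R')$ is a perfectoidization of $A\otimes_{W(R)}W(R')$.
\end{lem}
\begin{proof}
(i) The ring $\widehat P$ is perfect and $\eta_1$ is a unit in it, so $W(\widehat P)/\eta$ is perfectoid by (P1). As $[\eta_0]\in(\eta,p)$, the ideal $(\eta,p^n)$ contains $[\eta_0]^n$, hence contains $W(\eta_0^NP)$ for $N=np^n$. The same holds over $\widehat P$. Since $P/\eta_0^N=\widehat P/\eta_0^N$, we get $W(P)/(\eta,p^n)=W(\widehat P)/(\eta,p^n)$ for all $n$.

(ii) Write $T=W(P)/\xi$, so that $P$ is an $R$-algebra. By (\ref{witt}) the completed tensor product is the completion of $W(P\otimes_RR')/\xi$, which is perfectoid by (i). The last assertion follows, as perfectoid rings are complete.
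\end{proof}

\subsection{Factorization of Witt vectors}

We show that Witt vectors can be factored after a faithfully flat base change.

We view $W_n$ as a ring scheme over $\Fp$, with underlying scheme $\mathbb A^n$.

\begin{prop}\label{flat}
For $n,d\geq1$, the product map $\mu:W_n^d\to W_n$ is flat.
\end{prop}
\begin{proof}
The source and target are smooth and irreducible, of dimensions $nd$ and $n$. By miracle flatness (\cite[Tag 00R4]{St}) it suffices to show that the geometric fibres have dimension at most $n(d-1)$.

Let $k$ be an algebraically closed field of characteristic $p$. For $0\leq v\leq n$, the set $O_v:=p^vW_n(k)^\times$ is an orbit of the algebraic group $W_n^\times$, of dimension $n-v$. The sets $O_{v_1}\times\cdots\times O_{v_d}$ are the finitely many orbits of $(W_n^\times)^d$ on $W_n(k)^d$, and such an orbit has dimension $nd-v$ with $v:=\sum_iv_i$. If $v\geq n$, this is already at most $n(d-1)$. If $v<n$, then $\mu$ maps the orbit equivariantly onto $O_v$. All its fibres there have dimension $(nd-v)-(n-v)=n(d-1)$.
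\end{proof}

\begin{cor}\label{factor}
Let $R$ be perfect and $I\subseteq W(R)$ an ideal such that the coordinates of the elements of $I$ generate the unit ideal of $R$. Then there exist a faithfully flat perfect $R$-algebra $R'$ and elements $\eta^{(1)},\dots,\eta^{(d)}\in W(R')$ such that
$$\eta^{(1)}\cdots\eta^{(d)}\in IW(R')\qquad\text{and}\qquad(\eta^{(i)}_0,\eta^{(i)}_1)=R'\ \text{ for all }i.$$
\end{cor}
\begin{proof}
Finitely many coordinates of elements of $I$ generate the unit ideal. We replace $R$ by the product of the corresponding localizations. We can then assume that there are $\xi\in I$ and $d\geq1$ such that, for every residue field $k$ of $R$, the image of $\xi$ in $W(k)$ has valuation at most $d$.

Let $U$ (resp.\ $V$) be the perfection of the polynomial ring over $\Fp$ in the coordinates of one Witt vector (resp.\ of $d$ Witt vectors $\eta^{(1)},\dots,\eta^{(d)}$). The product defines a homomorphism $U\to V$. It is a filtered colimit, over $n$ and along Frobenius, of the homomorphisms of Proposition \ref{flat}, hence it is flat. Let $U\to R$ classify $\xi$ and set $R_1:=R\otimes_UV$. This is a flat perfect $R$-algebra and $\xi=\prod_i\eta^{(i)}$ in $W(R_1)$. We set
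$$R':=\prod_{(e_1,\dots,e_d)\in\{0,1\}^d}R_1\Big[\big(\eta^{(1)}_{e_1}\cdots\eta^{(d)}_{e_d}\big)^{-1}\Big].$$
It only remains to see that $\Spec R'\to\Spec R$ is surjective. For a residue field $k$ of $R$, the image of $\xi$ in $W(k)$ is a product of $d$ elements of valuation $0$ or $1$, and such a factorization is a $k$-point of $\Spec R'$.
\end{proof}

\subsection{Gluing and descent}

We give two ways of producing perfectoidizations. The verifications that the rings so obtained are perfectoid are in Appendix \ref{app}.

\begin{lem}\label{glue}
Let $A$ be a ring and $\fa,\fb$ ideals with $\fa\fb=0$. If $A/\fa$ and $A/\fb$ have perfectoidizations, then so does $A$.
\end{lem}
\begin{proof}
Let $B_1:=(A/\fa)_\pfd$ and $B_2:=(A/\fb)_\pfd$. By (P3), $B_1/\fb B_1$ and $B_2/\fa B_2$ have perfectoidizations. Both are perfectoidizations of $A/(\fa+\fb)$, so we may identify them with a single ring $B_{12}$, and $B_1\to B_{12}$, $B_2\to B_{12}$ are surjective. By Lemma \ref{fibre}(ii) the $A$-algebra $B:=B_1\times_{B_{12}}B_2$ is perfectoid. Let $T$ be any perfectoid $A$-algebra.

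\noindent Step 1: We construct an $A$-algebra homomorphism $B\to T$.\\
By (P3), $T_1:=(T/\fa T)_\pfd$ and $T_2:=(T/\fb T)_\pfd$ are quotients of $T$, and $T_{12}:=T_1\otimes_TT_2$ is perfectoid by Lemma \ref{fibre}(i). A homomorphism from $T$ to a perfectoid domain kills $\fa$ or $\fb$, hence factors through $T_1$ or $T_2$. By (P2), $T\to T_1\times T_2$ is thus injective, that is, $T=T_1\times_{T_{12}}T_2$. The universal properties give compatible maps $B_1\to T_1$, $B_2\to T_2$ and $B_{12}\to T_{12}$, whence $B\to T$.

\noindent Step 2: We prove uniqueness.\\
By (P2) we can assume that $T$ is a domain. The kernels of $B\to B_1$ and $B\to B_2$ have product zero, so any $A$-algebra homomorphism $B\to T$ factors through $B_1$ or $B_2$. Two homomorphisms factoring through the same $B_i$ are equal. If one factors through $B_1$ and the other through $B_2$, then $\fa+\fb$ vanishes in $T$. Both then factor through $B_{12}$, and again they are equal.
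\end{proof}

\begin{lem}\label{descent}
Let $R\to R'$ be a faithfully flat homomorphism of perfect rings and $A$ a $W(R)$-algebra. If $A':=A\otimes_{W(R)}W(R')$ has a perfectoidization, then so does $A$.
\end{lem}
\begin{proof}
Let $B':=A'_\pfd$, $R'':=R'\otimes_RR'$ and $A'':=A\otimes_{W(R)}W(R'')$. By Lemma \ref{basic}(ii), the completed base changes of $B'$ along the two maps $R'\to R''$ are both perfectoidizations of $A''$. They are therefore canonically isomorphic, and we denote them by $B''$. The cocycle condition holds by the same uniqueness over $R'\otimes_RR'\otimes_RR'$.

In view of (\ref{witt}), we get for each $n$ a descent datum on $B'/p^n$ for the faithfully flat map $W_n(R)\to W_n(R')$. It defines an $A/p^n$-algebra $B_n$, and $B_{n+1}/p^n=B_n$. The $A$-algebra $B:=\varprojlim B_n$ is complete with $B/p^n=B_n$, and $B\widehat\otimes_{W(R)}W(R')=B'$. It is perfectoid by Lemma \ref{perfdesc}.

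Let $T$ be a perfectoid $A$-algebra and $T'$, $T''$ its completed base changes to $W(R')$, $W(R'')$, which are perfectoid. By faithfully flat descent modulo each $p^n$, the set of $A$-algebra homomorphisms $B\to T$ is the equalizer of
$$\Hom_{A'\text{-alg}}(B',T')\rightrightarrows\Hom_{A''\text{-alg}}(B'',T'').$$
Each of these two sets has exactly one element.
\end{proof}

\subsection{The criterion}

We prove Theorem \ref{i4} in a more precise form.

\begin{thm}\label{crit}
Let $R$ be a perfect ring, $A$ a finite $W(R)$-algebra and $I:=\Ker(W(R)\to A)$. The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $A$ has a perfectoidization;
\item[\textup{(ii)}] there is no homomorphism from $A$ to a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field;
\item[\textup{(iii)}] the coordinates of the elements of $I$ generate the unit ideal of $R$.
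\end{enumerate}
\end{thm}
\begin{proof}
Step 1: We prove that (i) implies (ii).\\
Suppose $A\to V$ is a homomorphism as in (ii). Let $L$ be the fraction field of $V$ and $C$ the completion of an algebraic closure $\overline L$. As $\cO_C$ is perfectoid, $A\to\cO_C$ extends uniquely to $A_\pfd$. By uniqueness the extension is invariant under $\mathrm{Gal}(\overline L/L)$, so it takes values in $V$ by the Ax--Sen--Tate theorem (\cite{Ax}). But in a perfectoid ring $W(P)/\xi$, the $p^n$-th power of $[\xi_0^{1/p^n}]$ is $p$ times a unit for every $n$. This cannot happen in $V$.

\noindent Step 2: We prove that (ii) implies (iii).\\
If (iii) fails, there is a residue field $k$ of $R$ such that $W(R)\to W(k)$ kills $I$. As $W(R)/I\to A$ is finite and injective, it is surjective on spectra. Hence $A\otimes_{W(R)}W(k)[1/p]$ is a nonzero finite algebra over $W(k)[1/p]$. Let $L$ be one of its residue fields. The image of $A$ in $L$ is integral over $W(k)$, so it lies in $\cO_L$, and (ii) fails.

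\noindent Step 3: We prove that (iii) implies (i).\\
Assume first $A=W(R)/I$. By Corollary \ref{factor} and Lemma \ref{descent} we can assume that $I$ contains $\eta^{(1)}\cdots\eta^{(d)}$, where $(\eta^{(i)}_0,\eta^{(i)}_1)=R$ for all $i$. We induct on $d$. If $d=1$, the completion $T$ of $W(R)/\eta^{(1)}$ is perfectoid by Lemma \ref{basic}(i), and $(T/IT)_\pfd$, which exists by (P3), is a perfectoidization of $A$. If $d>1$, we apply Lemma \ref{glue} to $\fa=\eta^{(1)}A$ and $\fb=\eta^{(2)}\cdots\eta^{(d)}A$.

In general let $B:=(W(R)/I)_\pfd$. The finite $B$-algebra $A\otimes_{W(R)}B$ has a perfectoidization by (P3), and this is a perfectoidization of $A$.
\end{proof}

\begin{rem}
(i) If $A$ is $p$-adically complete and Frobenius is surjective on $A/p$, then $\theta:W(A^\flat)\to A$ is surjective, so that Theorem \ref{crit} applies with $R=A^\flat$.\\
(ii) Step 3 only uses that $A$ is integral over $W(R)$.
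\end{rem}

\begin{ex}\label{example}
Let $p$ be odd, $R=\Fp[t^{1/p^\infty}]$ and $A$ the completion of $W(R)/(p^2-[t])$. It satisfies (iii). Under a homomorphism $A\to\cO_{\mathbb C_p}$ with $[t^{1/p^n}]\mapsto p^{2/p^n}$, every element of valuation less than $1$ has valuation in $2\Z[1/p]$. No element thus has valuation $1/p$. By the end of Step 1, $A$ is not an algebra over any perfectoid ring, and $A\to A_\pfd$ is not surjective.
\end{ex}

\section{Divisors on the Fargues--Fontaine curve}

We prove that the sum map is representable and deduce that discriminant and resultant loci are Zariski closed.

\subsection{The setting}\label{set}

We recall the spaces of divisors and some of their properties.

Let $\pi$ be a uniformizer of $E$ and $\Fq$ its residue field. Sheaves are v-sheaves on perfectoid spaces over $\Fq$ (\cite{Sc}). Following \cite[\S VI.1]{FS} we set
$$\Div^1_\cY:=\Spd\cO_E,\qquad\Div^1:=\Spd E/\varphi^\Z,$$
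$$\Div^d_\cY:=(\Div^1_\cY)^d/\fS_d,\qquad\Div^d:=(\Div^1)^d/\fS_d,$$
where the quotients are taken as sheaves. If $S$ is a perfectoid space and $D$ is an $S$-point of $\Div^d_\cY$ (resp.\ $\Div^d$), we set
$$S_D:=S\times_{\Div^d_\cY}(\Div^1_\cY)^d\qquad\big(\text{resp.\ }S_D:=S\times_{\Div^d}(\Div^1)^d\big).$$
The group $\fS_d$ acts on $S_D$ with quotient $S$.

Let $S=\Spa(R,R^+)$ be affinoid perfectoid and $W_E(R^+):=W(R^+)\otimes_{W(\Fq)}\cO_E$. An element of $W_E(R^+)$ is \emph{primitive of degree $d$} if its image in $W_E(R^+/R^{\circ\circ})$ is $\pi^d$ times a unit. We call it \emph{normalized} if this image is $\pi^d$. The primitive elements of degree $0$ are the units, and every primitive element is a unit times a normalized one. If $\xi=\xi'\xi''$ with $\xi,\xi'$ primitive of degrees $d\geq d'$, then $\xi''$ is primitive of degree $d-d'$.

A point $x\in\Div^1_\cY(S)$ is an untilt $(R^\sharp,R^{\sharp+})$ over $\cO_E$. It is determined by the kernel $I_x$ of the surjection $W_E(R^+)\to R^{\sharp+}$, and $I_x$ is generated by a primitive element of degree $1$ which is not a zero divisor (\cite[\S II.1]{FS}). We also use the following facts.
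\begin{enumerate}
\item[(G1)] The presheaves $\cO$ and $\cO^+$ are v-sheaves, and for $S$ affinoid perfectoid $H^i_v(S,\cO^+)$ is almost zero if $i>0$ (\cite[Thm.\ 8.7, Prop.\ 8.8]{Sc}). Hence $H^i_v(S,\cO^{\circ\circ})=0$ for $i>0$.
\item[(G2)] A Zariski closed subset of an affinoid perfectoid space carries a universal structure of affinoid perfectoid space, and tilting preserves Zariski closed subsets in both directions (\cite[Rk.\ 7.5]{BS}).
\item[(G3)] For $n\geq1$ the sheaf $\mathbb B_n:S\mapsto H^0(X_S,\cO(n))$ is separated. Let $\mathbb B_n^*$ be the complement of its zero section. Taking divisors makes $\mathbb B_n^*$ an $E^\times$-torsor over $\Div^n$, and products of sections correspond to sums of divisors (\cite[\S2]{Fa}, \cite[\S II.2]{FS}).
\item[(G4)] If $S$ is affinoid and $\mathcal E$ is a vector bundle on $X_S$, then $\mathcal E(n)$ is generated by finitely many global sections for $n\gg0$ (Kedlaya--Liu, see \cite[Thm.\ II.2.6]{FS}).
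\end{enumerate}

\subsection{Primitive elements and their roots}

We describe $S_D$ by means of a primitive element, and show that the roots of a primitive element form an affinoid perfectoid space. We keep the notation of \S\ref{set} and fix an affinoid perfectoid space $S=\Spa(R,R^+)$ with a pseudo-uniformizer $\varpi$.

\begin{lem}\label{prim}
Let $D\in\Div^d_\cY(S)$. There is a primitive element $\xi\in W_E(R^+)$ of degree $d$ such that, for every affinoid perfectoid $S'=\Spa(R',R'^+)$ over $S$, the $S'$-points of $S_D$ over $S$ are the $(x_1,\dots,x_d)\in\Div^1_\cY(S')^d$ satisfying
\begin{equation}\label{prodideal}
I_{x_1}\cdots I_{x_d}=\xi W_E(R'^+).
\end{equation}
\end{lem}
\begin{proof}
Step 1: We construct $\xi$.\\
Let $\mathcal U$ be the sheaf of groups $1+W_E(\cO^{\circ\circ})$, where $W_E(\cO^{\circ\circ})$ consists of the $\sum_i[a_i]\pi^i$ with all $a_i$ topologically nilpotent. The normalized generators of $I_{x_1}\cdots I_{x_d}$ form a $\mathcal U$-torsor over $(\Div^1_\cY)^d$. It is an $\fS_d$-stable subsheaf of $(\Div^1_\cY)^d\times W_E(\cO^+)$, hence comes from a subsheaf of $\Div^d_\cY\times W_E(\cO^+)$ which is a $\mathcal U$-torsor over $\Div^d_\cY$.

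Every $\mathcal U$-torsor over $S$ is trivial. Indeed, $\mathcal U$ is complete for a filtration whose first graded piece is $1+\cO^{\circ\circ}$ and whose other graded pieces are isomorphic to $\cO^{\circ\circ}$. By (G1) and successive lifting of sections, it suffices to treat a torsor under $1+\cO^{\circ\circ}$. As $S$ is quasi-compact and quasi-separated, such a torsor comes from $1+\varpi'\cO^{\circ\circ}$ for some $\varpi'=\varpi^{1/p^n}$. The latter group is complete for a filtration with graded pieces $\cO^{\circ\circ}/\varpi'\cO^{\circ\circ}$, whose $H^1$ vanishes by (G1).

We take for $\xi$ a section of the pullback of our torsor by $D$. Then $\xi-\pi^d$ lies in $W_E(\cO^{\circ\circ})$ locally, hence globally, so that $\xi$ is primitive of degree $d$. By construction (\ref{prodideal}) holds for every point of $S_D$.

\noindent Step 2: We prove that (\ref{prodideal}) implies that $(x_1,\dots,x_d)$ is a point of $S_D$.\\
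This is local on $S'$, so we can assume that $S_D$ has an $S'$-point $(y_1,\dots,y_d)$. For $\sigma\in\fS_d$, the condition that $x_i=y_{\sigma(i)}$ for all $i$ says that a generator of each $I_{y_{\sigma(i)}}$ vanishes in the untilt $x_i$. By (G2) it defines an affinoid perfectoid subspace $S'_\sigma\subseteq S'$. At a geometric point $\Spa(C,C^+)$ of $S'$, the ideals $I_{x_i}$ and $I_{y_j}$ are prime and are generated by primitive elements of degree $1$ which are not zero divisors. The equality $\prod_iI_{x_i}=\prod_jI_{y_j}$ thus shows, by induction on $d$, that they agree up to order. So $\coprod_\sigma S'_\sigma\to S'$ is a v-cover, and over it the two tuples have the same image in $\Div^d_\cY$.
\end{proof}

\begin{prop}\label{root}
Let $\xi\in W_E(R^+)$ be primitive of degree $d\geq1$. The functor sending an affinoid perfectoid $S'$ over $S$ to $\{x\in\Div^1_\cY(S'):\xi\in I_x\}$ is represented by an affinoid perfectoid space.
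\end{prop}
\begin{proof}
The ring $A:=W_E(R^+)/\xi$ is finite over $W(R^+)$. The norm of $\xi$ to $W(R^+)$ vanishes in $A$, and its image in $W(R^+/R^{\circ\circ})$ is $p^d$ times a unit, so that its coordinate of index $d$ is a unit. By Theorem \ref{crit}, $A$ has a perfectoidization. Write it as $W(P)/\zeta$ as in (P1), where $P$ is an $R^+$-algebra.

\noindent Step 1: We prove that a power of $\zeta_0$ lies in $\varpi P$.\\
Let $P_1:=P/\sqrt{\varpi P}$ and let $\widehat P_1$ be its $\zeta_0$-adic completion. In the perfectoid $A$-algebra $W(\widehat P_1)/\zeta$ we have $[a]=0$ for all $a\in R^{\circ\circ}$. The relation $\xi=0$ thus gives $\pi^d=0$, and $p=0$ as this ring is reduced. It is therefore equal to $\widehat P_1/\zeta_0$. Being reduced, it also kills $\zeta_0^{1/p}$. Hence $\zeta_0^{1/p}\in\zeta_0P_1$, and $\zeta_0\in\zeta_0^pP_1$. This means that $\zeta_0(1-\zeta_0^{p-1}b)\in\sqrt{\varpi P}$ for some $b\in P$, and the second factor is a unit of $P$.

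\noindent Step 2: We construct the representing space.\\
Let $Q_0$ be the $\varpi$-adic completion of $P$. It is perfect, so its $\varpi$-power torsion is killed by $\varpi$, and its image in $Q:=Q_0[1/\varpi]$ is $\varpi$-adically complete. Thus $Q$ is a perfect complete Tate ring, that is, a perfectoid Tate ring of characteristic $p$ (\cite[Prop.\ 6.1.6]{SW}). Let $Q^+$ be the integral closure of the image of $Q_0$. For $S'=\Spa(R',R'^+)$, the $S$-morphisms $S'\to\Spa(Q,Q^+)$ are the $R^+$-algebra homomorphisms $\alpha:P\to R'^+$.

By Step 1, $\alpha(\zeta_0)$ is topologically nilpotent. So $\alpha(\zeta)$ defines an untilt of $S'$, with $R'^{\sharp+}=W(R'^+)/\alpha(\zeta)$. By (P1), giving $\alpha$ is thus the same as giving an untilt of $S'$ together with a $W(R^+)$-algebra homomorphism $A_\pfd\to R'^{\sharp+}$. As $R'^{\sharp+}$ is perfectoid, we can replace $A_\pfd$ here by $A$. Finally, a $W(R^+)$-algebra homomorphism $A\to R'^{\sharp+}$ is a structure of untilt over $\cO_E$ for which $\xi$ maps to $0$.
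\end{proof}

\subsection{The main result}

We prove Theorem \ref{i1} and its integral variant.

\begin{thm}\label{main}
\textup{(i)} If $S=\Spa(R,R^+)$ is affinoid perfectoid and $D\in\Div^d_\cY(S)$, then $S_D$ is an affinoid perfectoid space $\Spa(Q,Q^+)$, and $Q^{\fS_d}=R$.\\
\textup{(ii)} If $S$ is a perfectoid space and $D\in\Div^d(S)$, then locally on $S$ there is a lift $D'\in\Div^d_\cY(S)$ of $D$, supported in $\Spd E$, such that $S_{D'}\xrightarrow{\sim}S_D$. In particular $S_D$ is a perfectoid space, and the conclusion of \textup{(i)} holds over every sufficiently small affinoid perfectoid open subspace of $S$.
\end{thm}
\begin{proof}
(i) By Lemma \ref{prim} we have to show that, for $\xi$ primitive of degree $d$, the solutions of (\ref{prodideal}) are represented by an affinoid perfectoid space. We induct on $d$, the case $d=0$ being trivial. By Proposition \ref{root}, the $x_1$ with $\xi\in I_{x_1}$ are represented by an affinoid perfectoid space $S_1$. Over $S_1$ we can write $\xi=\xi'\xi''$, where $\xi'$ generates the universal $I_{x_1}$ and $\xi''$ is primitive of degree $d-1$. As $\xi'$ is not a zero divisor after any base change, (\ref{prodideal}) amounts to $I_{x_2}\cdots I_{x_d}=(\xi'')$. We conclude by induction, applied to $(S_1,\xi'')$. The equality $Q^{\fS_d}=R$ follows from $S_D/\fS_d=S$ and (G1).

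(ii) We can assume $S$ affinoid with pseudo-uniformizer $\varpi$. The radius $r:=\log|\varpi^\sharp|/\log|\pi|$, computed at rank one generizations, is a continuous map $|S\times\Spd E|\to\mathbb R_{>0}$. The Frobenius of $\Spd E$ multiplies it by $q$ or $q^{-1}$, so it induces a continuous map $|S\times\Div^1|\to\mathbb R_{>0}/q^\Z$.

Fix $s\in S$, and choose $\rho>0$ whose class differs from the radii of the $d$ points of $D$ at $s$. The set of points of $S$ where $D$ avoids the class of $\rho$ is open. Indeed, this is clear on a v-cover over which $D$ lifts to $(\Div^1)^d$, and v-covers induce quotient maps of topological spaces. We shrink $S$ to this set.

The open subsheaf $U:=\{\rho<r<q\rho\}$ of $S\times\Spd E$ maps isomorphically onto the open subsheaf $\{r\notin\rho q^\Z\}$ of $S\times\Div^1$. Let $U^d$ be its $d$-fold product over $S$. Then $U^d/\fS_d$ is a subsheaf of both $S\times\Div^d_\cY$ and $S\times\Div^d$, and in both cases its inverse image under the sum map is $U^d$. By the choice of $\rho$, $D$ is a section of $U^d/\fS_d$. This gives $D'$.
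\end{proof}

\subsection{Zariski closed loci}

We prove Corollary \ref{i2}.

\begin{lem}\label{image}
In the situation of Theorem \ref{main}\textup{(i)}, the image in $S$ of a Zariski closed subset of $S_D$ is Zariski closed.
\end{lem}
\begin{proof}
Let $Z$ be the set of zeros of an ideal $\fa\subseteq Q$. For $b\in Q$ let $N(b):=\prod_{\sigma\in\fS_d}\sigma(b)\in R$. If $b\in\fa$, then $N(b)$ vanishes on the image of $Z$. Conversely, let $s\in S$ lie outside this image. The fibre above $s$ is a single $\fS_d$-orbit, and the support of none of its finitely many points contains $\fa$. By prime avoidance some $b\in\fa$ vanishes at no point of the fibre, and then $N(b)$ does not vanish at $s$. So the image of $Z$ is the set of common zeros of the $N(b)$, $b\in\fa$.
\end{proof}

\begin{cor}\label{elim}
Let $S$ be a perfectoid space over $\Fq$.\\
\textup{(i)} If $D\in\Div^d(S)$ with $d\geq2$, the set of points of $S$ where $D$ has a multiple point is Zariski closed locally on $S$.\\
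\textup{(ii)} Let $t$ be a section of a vector bundle $\mathcal E$ on $X_S$ which does not vanish identically on any geometric fibre. The set of points of $S$ over which $t$ has a zero is Zariski closed locally on $S$.
\end{cor}
\begin{proof}
(i) By Theorem \ref{main}(ii) we can assume that $S$ is affinoid and replace $D$ by $D'$. Our set is the image of $\{x_1=x_2\}\subseteq S_{D'}$. This subset is Zariski closed by (G2), as in Step 2 of the proof of Lemma \ref{prim}, and we apply Lemma \ref{image}.

(ii) We can assume $S$ affinoid. By (G4) there are $n\geq1$ and sections $\lambda_1,\dots,\lambda_l$ generating $\mathcal E^\vee(n)$. The zeros of $t$ are the common zeros of the $t_j:=\lambda_j(t)\in\mathbb B_n(S)$. By (G3) and the assumption on $t$, the sets where $t_j\neq0$ form an open cover of $S$. We can thus assume $t_1\in\mathbb B_n^*(S)$, and that its divisor $D$ has a lift $D'$ as in Theorem \ref{main}(ii). Over $S_{D'}=\Spa(Q,Q^+)$ the point $x_1$ is an untilt $Q^\sharp$ over $E$, and evaluating $t_j$ at $x_1$ gives an element of $Q^\sharp$. The common zeros of these elements form a Zariski closed subset of $S_{D'}$ by (G2). Its image is the set in the statement, and we apply Lemma \ref{image} again.
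\end{proof}

\section{The sheaves $(m_*\cF)^G$}

We apply Theorem \ref{main} to the perfectoid spaces of \cite{BHHMS} and \cite{BHHKMSS}.

\subsection{A perfectoid quotient of $\zlt$}\label{lt}

We recall these spaces and factor the product map through a perfectoid space.

We take $E=K$ unramified of degree $f\geq2$ over $\Qp$, with $\pi=p$ and $q=p^f$, and work over a finite extension $\F$ of $\Fq$. The sheaves
$$\zlt:=(\mathbb B_1^*)^f\qquad\text{and}\qquad\zok:=\mathbb B_f^*$$
are perfectoid spaces (see \cite[\S2]{BHHMS}, \cite[\S1]{BHHKMSS}). The first is the product over $\F$ of the spaces $\Spa\F(\!(T_i^{1/p^\infty})\!)$ for $1\leq i\leq f$. The group $K^\times$ acts on each factor through the Lubin--Tate formal group, with $p$ acting by $T_i\mapsto T_i^q$. The product map $m:\zlt\to\zok$ is invariant under $G:=\Delta\rtimes\fS_f$, where $\Delta$ is the kernel of the product $(K^\times)^f\to K^\times$.

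\begin{cor}\label{quot}
The sheaf $Y:=\zlt/\Delta$ is a perfectoid space. Under the map $h:Y\to\zok$ induced by $m$, every sufficiently small affinoid perfectoid open subspace has affinoid perfectoid inverse image.
\end{cor}
\begin{proof}
By (G3), the natural map $Y\to\zok\times_{\Div^f}(\Div^1)^f$ is a morphism of $K^\times$-torsors over $(\Div^1)^f$, hence an isomorphism. We apply Theorem \ref{main}(ii) to $S=\zok$.
\end{proof}

\subsection{Failure of local freeness}

We show that $(m_*\cF)^G$ is not of finite type as soon as a transposition acts non-trivially on a fibre of $\cF$. We keep the notation of \S\ref{lt}.

Let $\cF$ be a vector bundle of rank $r$ on $\zlt$ with a continuous equivariant action of $(K^\times)^f\rtimes\fS_f$. Let $\tau:=(1\,2)\in\fS_f$. If $z$ is a geometric point of $\zlt$ with $T_1=T_2$, then $\tau$ fixes $z$ and acts linearly on the fibre $\cF(z)$.

\begin{thm}\label{notfree}
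Assume that $\tau$ acts non-trivially on $\cF(z)$ for such a point $z$. Then the $\cO_{\zok}$-module $\cW:=(m_*\cF)^G$ is not of finite type on any neighbourhood of $m(z)$.
\end{thm}
\begin{proof}
Vector bundles on perfectoid spaces satisfy v-descent (\cite[Lem.\ 17.1.8]{SW}). By Corollary \ref{quot}, $\cF$ thus descends to an $\fS_f$-equivariant vector bundle $\cG$ on $Y$, and $\cW=(h_*\cG)^{\fS_f}$. Let $\mathcal I\subseteq\cO_Y$ be the ideal sheaf generated by the determinants, in local bases of $\cG$, of all $r$-tuples of local sections of $\cW$. It is the unit ideal at a point if and only if the local sections of $\cW$ span the fibre of $\cG$ there. We call a geometric point of $Y$ \emph{free} if its $f$ images in $\Div^1$ are distinct.

\noindent Step 1: We prove that $\mathcal I$ is the unit ideal at any free point $y:\Spa(C,C^+)\to Y$.\\
By Corollary \ref{quot}, $h(y)$ has a neighbourhood $S$ with $h^{-1}(S)=\Spa(Q,Q^+)$. The $Q$-module $M:=\cG(h^{-1}(S))$ is finite projective and spans $\cG(y)$. As $y$ is free, the homomorphisms $Q\to C$, $b\mapsto\sigma(b)(y)$, for $\sigma\in\fS_f$ are distinct. By linear independence of characters, the vectors $(\sigma(b)(y))_\sigma$ for $b\in Q$ span $C^{\fS_f}$. For $w\in M$, the sections $\sum_\sigma\sigma(bw)\in\cW(S)$ take at $y$ the values $\sum_\sigma\sigma(b)(y)\,\sigma(w)(y)$. As $b$ varies, the span of these values therefore contains $w(y)$.

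\noindent Step 2: We prove that the free points are dense in $Y$.\\
The space $\zlt$ is the perfection of a smooth connected rigid space over $\F(\!(T_1)\!)$, namely a product of $f-1$ punctured open discs. Any non-empty open subset contains a Shilov point of a non-empty affinoid open subspace, and no nonzero analytic function on the rigid space vanishes at such a point. We apply this to the functions $[a](T_i)-[b](T_j)$, where $i\neq j$, $a,b\in\cO_K\setminus\{0\}$ and $[a],[b]$ denote the Lubin--Tate endomorphisms. The $f$ components of the point are then distinct modulo $K^\times$, so that its image in $Y$ is free.

\noindent Step 3: We conclude.\\
Write $|\F|=q^e$. The central element $(p^e,\dots,p^e)$ of $(K^\times)^f\rtimes\fS_f$ acts on $\zlt$, hence on $Y$ and $\zok$, by the absolute Frobenius $\Phi:b\mapsto b^{|\F|}$. It gives $\Phi$-semi-linear bijections of $\cG$ and of $\cW$. It follows that $\Phi(\mathcal I)=\mathcal I$, and in particular $\mathcal I=\mathcal I^2$.

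Let $y\in Y$ be the image of $z$. At $z$ the local sections of $\cW$ take values in the proper subspace $\cF(z)^\tau$, so the stalk $\mathcal I_y$ lies in the maximal ideal of $\cO_{Y,y}$. If $\cW$ were of finite type near $m(z)$, then $\mathcal I$ would be of finite type near $y$. Nakayama's lemma would give $\mathcal I_y=0$, and $\mathcal I$ would vanish on a neighbourhood of $y$. This contradicts Steps 1 and 2.
\end{proof}

\begin{ex}
Let $\rhobar$ be a continuous representation of $\mathrm{Gal}(\overline K/K)$ over $\F$ and $\mathcal V_{\rhobar}$ the $K^\times$-equivariant vector bundle of rank $\dim\rhobar$ on $\mathbb B_1^*$ given by its Lubin--Tate $(\varphi_q,\cO_K^\times)$-module. The bundle $\cF_{\rhobar}$ of \cite{BHHKMSS} is the external tensor product of $f$ copies of $\mathcal V_{\rhobar}$. At a point with $T_1=T_2$, the element $\tau$ acts on its fibre by exchanging the first two tensor factors, which is non-trivial if $\dim\rhobar\geq2$. Together with Corollary \ref{quot}, this proves Corollary \ref{i3}.
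\end{ex}

\subsection{Some questions}

We mention two points that our method leaves open.

First, Theorem \ref{main}(ii) is local on $S$, because a divisor on $X_S$ need not avoid a common radius. Is $S_D$ affinoid for every affinoid perfectoid $S$ and every $D\in\Div^d(S)$? Secondly, does Corollary \ref{elim}(ii) remain true when $t$ is allowed to vanish identically on some fibres?

\appendix
\section{Some results on perfectoid rings}\label{app}

We prove here the two lemmas on perfectoid rings that were used for gluing and descent.

We first make two observations. If $T\to T'$ is a surjection of perfectoid rings, then $T^\flat\to T'^\flat$ is surjective, since with the notation of (P1) it is a map of $\xi_0$-adically complete rings which is surjective modulo $\xi_0$. Next, let $P$ be a perfect ring and $a\in P$. The $a$-power torsion of $P$ is killed by $a$, so $P$ is $a$-adically complete as soon as it is derived $a$-complete. Recall that derived completeness passes to kernels and cokernels (\cite[Tag 091N]{St}).

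\begin{lem0}\label{fibre}
\textup{(i)} If $T\to T_1$ and $T\to T_2$ are surjections of perfectoid rings, then $T_1\otimes_TT_2$ is perfectoid.\\
\textup{(ii)} If $T_1\to T_3$ and $T_2\to T_3$ are surjections of perfectoid rings, then $T_1\times_{T_3}T_2$ is perfectoid.
\end{lem0}
\begin{proof}
(i) Write $T=W(P)/\xi$ and $T_i=W(P/\fc_i)/\xi$. The ring $P':=P/(\fc_1+\fc_2)$ is perfect. It is the cokernel of $P\to P/\fc_1\times P/\fc_2$, hence is $\xi_0$-adically complete. If $x\in W(\fc_1+\fc_2)$ and $x_0=c_1+c_2$ with $c_i\in\fc_i$, then $x-[c_1]-[c_2]\in pW(\fc_1+\fc_2)$. Iterating, we get $W(\fc_1+\fc_2)=W(\fc_1)+W(\fc_2)$. So $T_1\otimes_TT_2=W(P')/\xi$, which is perfectoid by (P1).

(ii) Write $T_i=W(P_i)/\xi^{(i)}$. Let $\fn_i\subseteq P_i$ be the ideal generated by the $p$-power roots of $\xi^{(i)}_0$. It lies in the Jacobson radical, and $\fn_1,\fn_2$ map onto $\fn_3$. After multiplying by units we can assume that $\xi^{(i)}$ has image $p$ in $W(P_i/\fn_i)$. By (P1) we have $\xi^{(1)}=u\xi^{(2)}$ in $W(P_3)$ for a unit $u$, and our normalization forces $u\in1+W(\fn_3)$. We lift $u$ to $1+W(\fn_2)$ and multiply $\xi^{(2)}$ by this unit. The pair $(\xi^{(1)},\xi^{(2)})$ now defines $\xi\in W(P)$, where $P:=P_1\times_{P_3}P_2$.

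The ring $P$ is perfect, $\xi_1\in P^\times$, and $P$ is $\xi_0$-adically complete as it is the kernel of $P_1\times P_2\to P_3$. So $W(P)/\xi$ is perfectoid. The sequence
$$0\longrightarrow W(P)\longrightarrow W(P_1)\times W(P_2)\longrightarrow W(P_3)\longrightarrow0$$
is exact, and remains so modulo $\xi$ because $\xi$ is not a zero divisor in $W(P_3)$. Hence $W(P)/\xi=T_1\times_{T_3}T_2$.
\end{proof}

\begin{lem0}\label{perfdesc}
Let $R\to R'$ be a faithfully flat homomorphism of perfect rings and $B$ a $p$-adically complete $W(R)$-algebra. If $B':=B\widehat\otimes_{W(R)}W(R')$ is perfectoid, then so is $B$.
\end{lem0}
\begin{proof}
We have $B/p\otimes_RR'=B'/p$, compatibly with Frobenius, and Frobenius is bijective on $R$ and $R'$. By faithful flatness it is surjective on $B/p$. Let $P:=B^\flat$, $J:=\Ker(P\to B/p)$ and $J_n:=\{x^{p^n}:x\in J\}$. Then $P=\varprojlim P/J_n$ and $\theta:W(P)\to B$ is surjective. Let $N:=\Ker\theta$, whose image in $P$ is $J$. We denote with a prime the corresponding objects for $B'$.

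\noindent Step 1: We compare $N$ and $N'$.\\
As $P/J_n$ is a Frobenius twist of $B/p$, we have $P/J_n\otimes_RR'=P'/J'_n$. If $x\in J_n$ and $i<n$, then $\theta([x^{1/p^i}])\in p^{p^{n-i}}B\subseteq p^{n-i}B$. Hence
\begin{equation}\label{small}
\theta(W(J_n))\subseteq p^nB,
\end{equation}
and $\theta$ induces a surjection $W_n(P/J_n)\to B/p^n$ whose kernel is the image of $N$. By (\ref{witt}), its base change to $W_n(R')$ is the corresponding surjection for $B'$. So $N$ and $N'$ generate the same ideal of $W_n(P'/J'_n)$, a ring which is faithfully flat over $W_n(P/J_n)$.

\noindent Step 2: We find a candidate generator of $N$.\\
Let $\overline P:=P/\sqrt J$, a perfect ring. The ring $\overline P\otimes_RR'$ is perfect, hence equal to $\overline P{}':=P'/\sqrt{J'}$. By (P1), $N'$ generates the ideal $(p)$ of $W_2(\overline P{}')$. By Step 1 so does $N$, and by faithful flatness the image of $N$ in $W_2(\overline P)$ is $(p)$. Choose $\xi\in N$ with image $p$. Then $\xi_1\in1+\sqrt J$ is a unit of $P$, so that $\xi$ generates $N'$ by (P1). By Step 1 and faithful flatness again,
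\begin{equation}\label{approx}
N\subseteq(\xi,p^n)+W(J_n)\quad\text{for all }n\geq1.
\end{equation}

\noindent Step 3: We prove that $B=W(P)/\xi$ and that this ring is perfectoid.\\
For $n=1$, (\ref{approx}) gives $J=\xi_0P+J_1$, whence $J_n=\xi_0^{p^n}P+J_{n+1}$ for all $n$. Every element of $J$ is thus a convergent sum $\sum_{n\geq0}\xi_0^{p^n}b_n=\xi_0\sum_{n\geq0}\xi_0^{p^n-1}b_n$. So $J_n=\xi_0^{p^n}P$ for all $n\geq0$, and $P$ is $\xi_0$-adically complete. By (P1), $T:=W(P)/\xi$ is perfectoid, with tilt $P$. Now (\ref{small}) applied to $T$, together with (\ref{approx}), shows that the image of $N$ in $T$ lies in $\bigcap_np^nT=0$. Hence $N=(\xi)$ and $B=T$.
\end{proof}

\begin{thebibliography}{BHHKMSS}

\bibitem[An]{An} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ.\ Math.\ IH\'ES \textbf{127} (2018), 71--93.

\bibitem[Ax]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields: the Galois action}, J.\ Algebra \textbf{15} (1970), 417--428.

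\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ.\ Math.\ IH\'ES \textbf{128} (2018), 219--397.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann.\ of Math.\ \textbf{196} (2022), 1135--1275.

\bibitem[BHHKMSS]{BHHKMSS} C.~Breuil, F.~Herzig, Y.~Hu, K.~Kozio\l, S.~Morra, B.~Schraen and S.~W.~Shin, \emph{To be or not to be local}, arXiv:2606.28818.

\bibitem[BHHMS]{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, \emph{Multivariable $(\varphi,\cO_K^\times)$-modules and local-global compatibility}, arXiv:2211.00438.

\bibitem[CS]{CS} K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for flat cohomology}, Ann.\ of Math.\ \textbf{199} (2024), 51--180.

\bibitem[Fa]{Fa} L.~Fargues, \emph{Simple connexit\'e des fibres d'une application d'Abel--Jacobi et corps de classes local}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{53} (2020), 89--124.

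\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GS]{GS} R.~A.~Goward and K.~E.~Smith, \emph{The jet scheme of a monomial scheme}, Comm.\ Algebra \textbf{34} (2006), 1591--1598.

\bibitem[Sc]{Sc} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW]{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann.\ of Math.\ Studies \textbf{207}, Princeton University Press, 2020.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
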